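\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bE}{\mathbb E}
\newcommand{\bM}{\mathbb M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\rank}{rank}
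\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}

\begin{document}

\title{The rank of a hypergeometric system via minimal sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{33C70, 14M25, 13D02, 13N10}
\keywords{hypergeometric, holonomic rank, Euler--Koszul, ranking lattice, minimal sheaf}

\begin{abstract}
By a theorem of Berkesch, a finite family of lattice translates governs the rank
of an $A$-hypergeometric system and, more generally, the partial Euler--Koszul
characteristics of a ranking toric module. We give a short proof that uses no
spectral sequence. After localization over the polynomial ring of Euler
operators, a ranking toric module is glued along surjections from free modules
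attached to faces. Nakayama's lemma shows that the result depends on these
modules only through their ranks, which are volumes. This gives a formula,
linear in the volumes, for the rank of each Euler--Koszul homology module. For
simplicial cones its coefficients are expressed by Betti numbers of simplicial
complexes.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The $A$-hypergeometric system $M_A(\beta)$ is a holonomic $D$-module built from
an integer matrix $A$ and a parameter $\beta\in\C^d$. Its rank counts its
independent holomorphic solutions near a generic point. The rank is a volume for
most $\beta$, and Berkesch \cite{Ber11} described it combinatorially for all
$\beta$. This article gives a simpler proof of her main theorem.

\begin{notation}\label{not:A}
Let $A$ be an integer $d\times n$ matrix with nonzero columns $a_1,\dots,a_n$,
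such that $\Z A=\Z^d$ and the cone $\R_{\ge0}A$ contains no line. A \emph{face}
$F$ of $A$ is the set of all columns on a face of this cone; $\varnothing$ and
$A$ are faces. We write $\vol(F)$ for the volume of the convex hull of
$F\cup\{0\}$, normalized so that a unimodular simplex of $\Z F$ has volume $1$.
In particular $\vol(\varnothing)=1$. For a facet $H$, let $p_H$ be the primitive
integral linear form that vanishes on $H$ and is nonnegative on $A$.

Let $D$ be the Weyl algebra in $x_1,\dots,x_n$, let
$R=\C[\partial_1,\dots,\partial_n]$, and let $S_A=R/I_A=\C[\N A]$. Modules over
$S_A$ are $\Z^d$-graded, with $\deg\partial_j=a_j$, and
$\deg(N)=\{u\mid N_u\ne0\}$. If $X\subseteq\Z^d$ is the set difference of two
sets stable under addition of $\N A$, then $\C\{X\}$ is the $S_A$-module with
basis $\{t^u\mid u\in X\}$ in which $\partial_jt^u$ is $t^{u+a_j}$ if
$u+a_j\in X$ and is $0$ otherwise. Put $\wt{\N F}=\Z F\cap\R_{\ge0}F$ and
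$\wt S_F=\C\{\wt{\N F}\}$.
\end{notation}

\begin{definition}
With $E_i=\sum_ja_{ij}x_j\partial_j$, the \emph{$A$-hypergeometric system} is
\[
M_A(\beta)=D/D\cdot(I_A,\,E_1-\beta_1,\dots,E_d-\beta_d).
\]
Let $K=\C(x_1,\dots,x_n)$. The \emph{rank} of a $D$-module $\mathcal M$ is
$\dim_K K\otimes_{\C[x]}\mathcal M$.
\end{definition}

\subsection{Rank jumps and ranking lattices}

The rank of $M_A(\beta)$ equals $\vol(A)$ for generic $\beta$
\cite{GKZ89,Ado94}, and it can be larger \cite{ST98}. Matusevich, Miller, and
Walther \cite{MMW05} located the parameters where it is larger. Their tool was
the Euler--Koszul homology $\cH_\bullet(N,\beta)$ of a graded module $N$, which
satisfies $\cH_0(S_A,\beta)=M_A(\beta)$. Okuyama \cite{Oku06} computed the rank
for $d=3$, and Berkesch treated all $d$.

Fix a nonempty set $\bM\subseteq\Z^d$ with $\bM+\N A\subseteq\bM$, for instance
$\bM=\N A$, and put $M=\C\{\bM\}$. The \emph{rank jump} of $M$ at $\beta$ is
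\[
j(\beta)=\rank\cH_0(M,\beta)-\vol(A).
\]

\begin{definition}\label{def:poset}
Consider the finite set of lattice translates
\[
\cL(\beta)=\{\,b+\Z F\mid F\text{ a face of }A,\ b\in\Z^d\cap(\beta+\C F)\,\},
\]
ordered by inclusion. Each $\lambda\in\cL(\beta)$ determines its face
$F_\lambda$. The \emph{ranking lattices} of $M$ at $\beta$ are the members of
\[
\cJ(\beta)=\{\lambda\in\cL(\beta)\mid\lambda\cap\bM=\varnothing\}.
\]
For $J\subseteq\cL(\beta)$, let $\bE_J^\beta\subseteq\Z^d$ be the union of the
members of $J$. Choose a family $\cF$ of faces that is closed under intersection
and contains the faces of the maximal members of $J$. The \emph{poset of}
$\bE_J^\beta$ is
\[
\Pi=\{\lambda\in\cL(\beta)\mid F_\lambda\in\cF,\ \lambda\subseteq\bE_J^\beta\}.
\]
Its members cover $\bE^\beta_J$. The subscript $J$ is dropped when
$J=\cJ(\beta)$.
\end{definition}

Every choice of $\cF$ works below. The smallest choice consists of the faces
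used in \cite[Section~6]{Ber11}. By the \emph{combinatorics of} $\bE_J^\beta$ we
mean the poset $\Pi$ with each $\lambda$ labeled by the subspace $\Q F_\lambda$
and the integer $\vol(F_\lambda)$. This phrase has no formal definition in
\cite{Ber11}, but the formulas there are built from these data.
Examples~\ref{ex:union} and~\ref{ex:spans} show that two coarser readings of it
would make the main theorem false.

\subsection{A formula that is linear in the volumes}

From $\Pi$ and the subspaces $\Q F_\lambda$ alone, Definition~\ref{def:minimal}
produces nonnegative integers $g(\kappa,\lambda)$ and $b_q(\kappa)$ by a finite
computation over $\Q$. Since $g(\lambda,\lambda)=1$, there are unique integers
$m_\kappa$ with
\begin{equation}\label{eq:m}
\sum_{\kappa\in\Pi,\ \kappa\subseteq\lambda}m_\kappa\,g(\kappa,\lambda)
=\vol(F_\lambda)\qquad\text{for all }\lambda\in\Pi.
\end{equation}
The following is an explicit form of \cite[Theorem~1.3]{Ber11}.

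\begin{theorem}\label{thm:jump}
The combinatorics of $\bE^\beta$ determines the rank jump of $M$ at $\beta$:
\[
j(\beta)=\sum_{\kappa\in\Pi}m_\kappa\bigl(b_1(\kappa)-b_0(\kappa)\bigr).
\]
In particular, $\cJ(\beta)=\cJ(\beta')$ implies $j(\beta)=j(\beta')$.
\end{theorem}

Berkesch's main theorem \cite[Theorem~6.6]{Ber11} is more general. For
$J\subseteq\cJ(\beta)$, it says that the combinatorics of $\bE_J^\beta$
determines the \emph{partial Euler--Koszul characteristics}
\[
\chi_t(P_J^\beta,\beta)=\sum_{q=t}^d(-1)^{q-t}\rank\cH_q(P_J^\beta,\beta)
\]
of the ranking toric module $P_J^\beta$. We prove this as
Theorem~\ref{thm:main}, in the form
$\rank\cH_q(P_J^\beta,\beta)=\sum_\kappa m_\kappa b_q(\kappa)$ for all
$A$, $\beta$, $J$, and $q$.

The argument in \cite{Ber11} resolves $P_J^\beta$ by a cellular complex, studies
the degeneration of the resulting spectral sequence, and computes the
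differentials by a recursion over circuits. It is reused in
\cite[Theorem~4.1]{BFF20}, and I know of no other proof. Here we never compute a
map on Euler--Koszul homology. We identify $P_J^\beta$ itself, after
localization, as a module over the ring of Euler operators. There are three
steps: the module of one translate is free over the ring of its face
(Proposition~\ref{prop:free}), these modules glue to $P_J^\beta$
(Proposition~\ref{prop:glue}), and such a gluing is determined by the ranks of
the pieces (Lemma~\ref{lem:decomp}). The only fact about hypergeometric systems
that we quote is the normal case, Theorem~\ref{thm:normal}, which is also an
input to \cite{Ber11}.

\subsection{A connection to intersection cohomology of fans}

The third step is the elementary decomposition theorem for sheaves on a fan, due
to Barthel, Brasselet, Fieseler, and Kaup \cite[Section~2]{BBFK02} and to
Bressler and Lunts \cite[Theorem~5.3]{BL03}. We repeat their argument on the
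poset $\Pi$. Borisov and Mavlyutov \cite{BM03} applied that theorem to the normal
semigroup rings of the faces of a Gorenstein cone. Borisov
\cite[Section~4]{Bor14}, building on \cite{BH13}, did the same with the action
\eqref{eq:action} at $\beta=0$; this is the closest precedent for our method.
Viewing Euler--Koszul homology as Koszul homology over the parameter space goes
back to \cite{MMW05}. Our contribution is that, after localization, the method
applies to ranking lattices for complex $\beta$, with no normality or homogeneity
assumption on $A$.

\subsection*{Outline}
Section~\ref{sec:tor} sets up the localization. Section~\ref{sec:rtm} contains
the first two steps, and Section~\ref{sec:main} completes the proofs.
Section~\ref{sec:ex}, on which the proofs do not depend, evaluates the formula in
special cases.

\section{Euler--Koszul homology and localization}\label{sec:tor}

Fix $\beta\in\C^d$. Let $V=\Hom(\Z^d,\Q)$ and $\Theta=\Sym_\Q V$. Let $\cO$ be
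the localization of $K\otimes_\Q\Theta$ at the maximal ideal generated by $V$. It
is flat over $\Theta$ and has residue field $K$. For a face $F$, let
$F^\perp\subseteq V$ be the space of forms vanishing on $F$, and put
$\Theta_F=\Theta/(F^\perp)$ and $\cO_F=\cO/(F^\perp)$.

Let $N$ be a graded $S_A$-module. By definition, $\cH_\bullet(N,\beta)$ is the
Koszul homology of the $d$ commuting $D$-linear endomorphisms of
$D\otimes_RN=\C[x]\otimes_\C N$ given by
$1\otimes y\mapsto(E_i+u_i-\beta_i)\otimes y$ for $y\in N_u$. These endomorphisms
make $K\otimes_\C N$ a module over $K\otimes_\Q\Theta$, in which $v\in V$ acts by
\begin{equation}\label{eq:action}
v\cdot(1\otimes y)=\sum_{j=1}^nv(a_j)\,x_j\otimes\partial_jy
+v(u-\beta)\otimes y,\qquad y\in N_u.
\end{equation}
Let $\wh N$ be the $\cO$-module obtained by localizing $K\otimes_\C N$. The
functor $N\mapsto\wh N$ is exact and commutes with directed unions. Koszul
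homology on a basis of $V$ computes $\Tor$ against $K$, so
\begin{equation}\label{eq:tor}
\rank\cH_q(N,\beta)=\dim_K\Tor_q^{\cO}(\wh N,K).
\end{equation}

\begin{theorem}\label{thm:normal}
For every $A$ as in Notation~\ref{not:A} and every $\gamma\in\C^d$, the module
$\cH_q(\wt S_A,\gamma)$ vanishes for $q>0$ and has rank $\vol(A)$ for $q=0$.
\end{theorem}

\begin{proof}
The module $\wt S_A$ is Cohen--Macaulay \cite{Hoc72}, so the vanishing follows
from \cite[Theorem~6.6]{MMW05}. For the rank, see \cite[Section~3.1]{Wal07}.
\end{proof}

The next lemma is known from \cite[Section~7]{MMW05}. We include the standard
dimension count.

\begin{lemma}\label{lem:finite}
If $N$ is finitely generated, then $\wh N$ is finitely generated over $\cO$.
\end{lemma}

\begin{proof}
A shift of the grading only changes $\beta$, so we may assume $N=S_A$. Filter
$S_A$ by degree in $\partial$, so that $\gr S_A=\C[\xi]/\ini(I_A)$. Each $v\in V$
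raises the filtration by at most one and induces multiplication by
$\bar v=\sum_jv(a_j)x_j\xi_j$. By the graded Nakayama lemma and lifting of
generators, it suffices to show that $(K\otimes\gr S_A)/(\bar v\mid v\in V)$ has
finite dimension over $K$.

Let $\tau$ be a set of columns, of rank $r$, with toric ideal $I_\tau$. Since
$\ini(I_\tau)\subseteq\ini(I_A)$, the zeros $\xi$ of $\ini(I_A)$ with support
$\tau$ form a set of dimension at most $r$. For each such $\xi$, the equations
$\bar v=0$ impose $r$ independent linear conditions on $x$. Hence $\ini(I_A)$ and
the $\bar v$ define a subset of $\C^{2n}$ of dimension at most $n$, and its
generic fiber over $x$-space is finite.
\end{proof}

As in \cite{Ber11}, put $r_H=p_H(\beta)$ if this number is real and $r_H=0$
otherwise, and let
\[
\cC=\{u\in\Z^d\mid p_H(u)\ge r_H\text{ for every facet }H\}.
\]
This set is stable under addition of $\N A$. A translate of it lies in
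$\wt{\N A}$, so $\C\{\cC\}$ is finitely generated. All our comparisons of modules
rest on the following lemma.

\begin{lemma}\label{lem:support}
Let $N$ be a graded $S_A$-module with $\wh N\ne0$. Then there are a face $G$ and
a point $w\in\Z^d\cap(\beta+\C G)$ such that
\begin{enumerate}
\item[(i)] $w+\N G\subseteq\cC\cap\deg(N)$, and
\item[(ii)] $G\subseteq F_\lambda$ for every $\lambda\in\cL(\beta)$ that contains
$w$.
\end{enumerate}
\end{lemma}

\begin{proof}
The graded primes of $S_A$ correspond to faces. So each finitely generated graded
submodule of $N$ has a finite filtration with quotients of the form
$N'=\C\{u+\N G\}$, and one such subquotient has $\wh{N'}\ne0$. By
\eqref{eq:action}, $v-v(u-\beta)$ annihilates $\wh{N'}$ for each $v\in G^\perp$.
It is therefore not a unit of $\cO$, so $v(u-\beta)=0$. Thus $u\in\beta+\C G$.

Put $w=u+k\sum_{a\in G}a$ with $k$ large. Then $p_H(w)=p_H(\beta)$ for the facets
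$H$ containing $G$, and $p_H(w)>|p_H(\beta)|$ for all other facets. This gives
(i). If $w\in\lambda$, then $w-\beta\in\C F_\lambda$, so every facet containing
$F_\lambda$ contains $G$. This gives (ii).
\end{proof}

\section{Ranking toric modules as glued free modules}\label{sec:rtm}

Suppose $u\in\cC$ and $u+a_j\in\lambda\in\cL(\beta)$. For each facet
$H\supseteq F_\lambda$ we have $p_H(u+a_j)=p_H(\beta)\le p_H(u)$, so
$p_H(a_j)=0$. Hence $a_j\in F_\lambda$ and $u\in\lambda$. It follows that
$\cC\setminus\bE_J^\beta$ is stable under addition of $\N A$ for every
$J\subseteq\cL(\beta)$.

\begin{definition}
For $J\subseteq\cL(\beta)$, let $P_J=P_J^\beta$ be the quotient
$\C\{\cC\cap\bE_J^\beta\}$ of $\C\{\cC\}$. It is a \emph{ranking toric module}
when $J\subseteq\cJ(\beta)$. We write $P_\lambda$ for $P_{\{\lambda\}}$.
\end{definition}

There is a natural surjection $P_J\to P_{J'}$ whenever
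$\bE_{J'}^\beta\subseteq\bE_J^\beta$.

\begin{remark}
These are the modules of \cite[Section~5]{Ber11}, which have the same monomial
bases and the same action. There the translate $b+\Z F$ is written $(F,b)$, and
$\beta+\C F$ is required to lie in the quasidegree set of $\C\{\Z^d\}/M$. This
holds automatically if $b+\Z F$ misses $\bM$, since the degrees of the submodule
generated by $t^b$ then include $b+\N F$.
\end{remark}

\subsection{A single translate}

\begin{proposition}\label{prop:free}
For $\lambda\in\cL(\beta)$ with face $F$, the module $\wh P_\lambda$ is free of
rank $\vol(F)$ over $\cO_F$.
\end{proposition}

\begin{proof}
The module $P_\lambda$ is finitely generated and is killed by $\partial_j$ for
$a_j\notin F$. Choose $c\in\lambda$ such that $c+\N F$ contains the degrees of
its generators. Then $P_\lambda$ is a submodule of $N=\C\{c+\wt{\N F}\}$. The
quotient has no degree in $\cC$, so $\wh P_\lambda=\wh N$ by
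Lemma~\ref{lem:support}.

By \eqref{eq:action}, $F^\perp$ annihilates $K\otimes N$. If $F=\varnothing$,
then $\wh N=K=\cO_F$. Otherwise, write $F$ as a matrix in a basis of $\Z F$. The
action of $V/F^\perp=\Hom(\Z F,\Q)$ on $K\otimes N$ is then the action
\eqref{eq:action} for the matrix $F$, the module $\wt S_F$, and the parameter
$\beta-c\in\C F$, with scalars extended to $K$. Apply Lemma~\ref{lem:finite},
Theorem~\ref{thm:normal}, and \eqref{eq:tor} to $F$. They show that $\wh N$ is a
finitely generated module over the local ring $\cO_F$ with
$\Tor_1^{\cO_F}(\wh N,K)=0$ and $\dim_K\wh N\otimes_{\cO_F}K=\vol(F)$. Such a
module is free of rank $\vol(F)$.
\end{proof}

\subsection{Gluing}

Fix $J$, $\cF$, and $\Pi$ as in Definition~\ref{def:poset}. A subset
$I\subseteq\Pi$ is a \emph{lower set} if it contains every member of $\Pi$ that
lies in a member of $I$.

\begin{proposition}\label{prop:glue}
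For each lower set $I\subseteq\Pi$, the natural map
$\wh P_I\to\varprojlim_{\lambda\in I}\wh P_\lambda$ is an isomorphism.
\end{proposition}

\begin{proof}
The map $P_I\to\varprojlim_{\lambda\in I}P_\lambda$ is injective, because each
degree of $P_I$ lies in some $\lambda\in I$. Let $N$ be its cokernel. Exact
functors preserve finite limits, so it suffices to prove $\wh N=0$.

Suppose not, and take $G$ and $w$ from Lemma~\ref{lem:support}. Since $N_w\ne0$,
the set $I_w=\{\lambda\in I\mid w\in\lambda\}$ is nonempty. The face
$F=\bigcap_{\lambda\in I_w}F_\lambda$ belongs to $\cF$ and contains $G$, so
$w+\Z F\in\cL(\beta)$. This translate lies in every member of $I_w$. It therefore
belongs to $I$ and is the least element of $I_w$. A compatible family of degree
$w$ thus has the same coefficient of $t^w$ at every $\lambda\in I_w$, and so it
comes from $P_I$. This contradicts $N_w\ne0$.
\end{proof}

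\section{Ranks of Euler--Koszul homology}\label{sec:main}

\subsection{Minimal sheaves}

A \emph{sheaf} $N$ on $\Pi$ is a family of modules $N_\lambda$ with transitive
restriction maps $N_\lambda\to N_\kappa$ for $\kappa\subseteq\lambda$. For a
lower set $I$, put $N(I)=\varprojlim_{\lambda\in I}N_\lambda$. Write
$\Pi_{<\lambda}=\{\kappa\in\Pi\mid\kappa\subsetneq\lambda\}$. Giving the
restriction maps out of $N_\lambda$ is the same as giving one map
$N_\lambda\to N(\Pi_{<\lambda})$. A surjection from a finitely generated free
module $Y$ over $\Theta_F$ or $\cO_F$ is a \emph{minimal free cover} if its
kernel lies in $V\cdot Y$.

\begin{definition}\label{def:minimal}
For $\kappa\in\Pi$, the \emph{minimal sheaf} $L^\kappa$ of graded
$\Theta$-modules is defined by induction on $\lambda$:
\begin{enumerate}
\item $L^\kappa_\lambda=0$ if $\kappa\not\subseteq\lambda$, and
$L^\kappa_\kappa=\Theta_{F_\kappa}$;
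\item if $\kappa\subsetneq\lambda$, then
$L^\kappa_\lambda\to L^\kappa(\Pi_{<\lambda})$ is a graded minimal free cover
over $\Theta_{F_\lambda}$.
\end{enumerate}
The target in (2) is finitely generated and killed by $F_\lambda^\perp$, so the
cover exists and is unique up to isomorphism. Set
\[
g(\kappa,\lambda)=\rank_{\Theta_{F_\lambda}}L^\kappa_\lambda
\qquad\text{and}\qquad
b_q(\kappa)=\dim_\Q\Tor_q^\Theta\bigl(L^\kappa(\Pi),\Q\bigr).
\]
\end{definition}

This construction uses only the poset $\Pi$ and the subspaces $\Q F_\lambda$.

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let $\beta\in\C^d$ and $J\subseteq\cL(\beta)$, let $\Pi$ be the poset of
$\bE_J^\beta$, and define $m_\kappa$ by \eqref{eq:m}. Then all $m_\kappa\ge0$, and
\begin{equation}\label{eq:main}
\rank\cH_q(P_J^\beta,\beta)=\sum_{\kappa\in\Pi}m_\kappa\,b_q(\kappa)
\qquad\text{for all }q\ge0.
\end{equation}
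In particular, the combinatorics of $\bE_J^\beta$ determines every
$\chi_t(P_J^\beta,\beta)$.
\end{theorem}

We need one more lemma, whose proof follows \cite{BBFK02,BL03}.

\begin{lemma}\label{lem:decomp}
Let $N$ be a sheaf of $\cO$-modules on $\Pi$. Suppose that each $N_\lambda$ is
free of finite rank over $\cO_{F_\lambda}$ and surjects onto
$N(\Pi_{<\lambda})$. Then
$N\cong\bigoplus_{\kappa\in\Pi}(\cO\otimes_\Theta L^\kappa)^{\oplus n_\kappa}$
for some integers $n_\kappa\ge0$.
\end{lemma}

\begin{proof}
We build the isomorphism on a growing lower set $I$, starting from
$I=\varnothing$. Suppose that $N$ has been identified on $I$ with
$L=\bigoplus_{\kappa\in I}(\cO\otimes_\Theta L^\kappa)^{\oplus n_\kappa}$, and
let $\lambda$ be minimal in $\Pi\setminus I$. There are two surjections from free
$\cO_{F_\lambda}$-modules,
\[
N_\lambda\longrightarrow N(\Pi_{<\lambda})=L(\Pi_{<\lambda})
\longleftarrow L_\lambda.
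\]
The second is a minimal free cover, by Definition~\ref{def:minimal} and the
flatness of $\cO$ over $\Theta$. Lift the first to
$\varphi\colon N_\lambda\to L_\lambda$. By Nakayama's lemma $\varphi$ is
surjective, so $N_\lambda\cong L_\lambda\oplus\ker\varphi$. The summand
$\ker\varphi$ is free, say of rank $n_\lambda$, and it maps to zero in
$N(\Pi_{<\lambda})$. Since $L^\lambda$ vanishes on $I$, this identifies $N$ with
$L\oplus(\cO\otimes_\Theta L^\lambda)^{\oplus n_\lambda}$ on $I\cup\{\lambda\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the sheaf $N_\lambda=\wh P_\lambda$ on $\Pi$. By
Proposition~\ref{prop:free}, $N_\lambda$ is free of rank $\vol(F_\lambda)$ over
$\cO_{F_\lambda}$. By Proposition~\ref{prop:glue}, $N(\Pi)=\wh P_J$, and
$N_\lambda\to N(\Pi_{<\lambda})$ is induced by the surjection
$P_\lambda\to P_{\Pi_{<\lambda}}$. So Lemma~\ref{lem:decomp} applies. Comparing
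ranks at each $\lambda$ shows that the $n_\kappa$ solve \eqref{eq:m}, whence
$n_\kappa=m_\kappa$. Taking limits over $\Pi$ gives
\[
\wh P_J\cong\bigoplus_{\kappa\in\Pi}
\bigl(\cO\otimes_\Theta L^\kappa(\Pi)\bigr)^{\oplus m_\kappa}.
\]
Now \eqref{eq:main} follows from \eqref{eq:tor} and flat base change.
\end{proof}

\subsection{Rank jumps}

\begin{proof}[Proof of Theorem~\ref{thm:jump}]
Let $M'=\C\{\bM\cap\cC\}$. The module $M/M'$ has no degree in $\cC$, so
$\wh{M'}=\wh M$ by Lemma~\ref{lem:support}. Next, $M'$ lies in the kernel $Z$ of
$\C\{\cC\}\to P^\beta$, and $\deg(Z/M')=\cC\setminus(\bM\cup\bE^\beta)$. Suppose
that $\wh{Z/M'}\ne0$, and take $G$ and $w$ from Lemma~\ref{lem:support}. Then
$w+\N G$ misses $\bM$. Since $\bM+\N G\subseteq\bM$, so does $w+\Z G$. Thus
$w+\Z G$ is a ranking lattice and $w\in\bE^\beta$, a contradiction. Hence
$\wh Z=\wh M$.

Proposition~\ref{prop:free} applies to $\C\{\cC\}=P_{\Z^d}$, so there is an exact
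sequence
\[
0\to\wh M\to\cO^{\vol(A)}\to\wh{P^\beta}\to0.
\]
Its long exact $\Tor$ sequence and \eqref{eq:tor} give
\[
j(\beta)=\rank\cH_1(P^\beta,\beta)-\rank\cH_0(P^\beta,\beta).
\]
Apply \eqref{eq:main}.
\end{proof}

\section{Computing the formula}\label{sec:ex}

To list $\Pi$ in examples, note that a translate $u+\Z G\subseteq\bE_J^\beta$
lies in a single member of $J$. Indeed, by Zariski density it has a point outside
all $\lambda\in J$ with $G\not\subseteq F_\lambda$, and any member of $J$ through
that point contains $u+\Z G$.

\subsection{Simplicial cones}

Suppose that $\R_{\ge0}A$ is simplicial, and let $\cF$ consist of all faces.
Identify each face with its set of extremal rays. For $\kappa\in\Pi$, let
$U_\kappa$ be the set of rays outside $F_\kappa$. The sets
$F_\lambda\setminus F_\kappa$, for $\lambda\in\Pi$ containing $\kappa$, form a
simplicial complex $\Delta_\kappa$ on $U_\kappa$.

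\begin{corollary}\label{cor:simplicial}
For a simplicial cone, \eqref{eq:main} holds with
\begin{align*}
m_\lambda&=\sum_{\kappa\in\Pi,\ \kappa\subseteq\lambda}
(-1)^{\dim F_\lambda-\dim F_\kappa}\vol(F_\kappa),\\
b_q(\kappa)&=\sum_{W\subseteq U_\kappa}
\dim_\Q\wt H^{|W|-q-1}(\Delta_\kappa|_W;\Q).
\end{align*}
\end{corollary}

\begin{proof}
Use coordinates $y_1,\dots,y_d$ dual to the rays. The map $F\mapsto\kappa+\Z F$
identifies the Boolean interval $[F_\kappa,F_\lambda]$ with $[\kappa,\lambda]$.
By induction, $L^\kappa_\lambda=\Theta_{F_\lambda}$ for $\lambda\supseteq\kappa$,
with the natural restriction maps: for $\lambda\ne\kappa$, the limit
$L^\kappa(\Pi_{<\lambda})$ is the nonzero cyclic module
$\Theta_{F_\lambda}/(\prod_{i\in F_\lambda\setminus F_\kappa}y_i)$. So
$g(\kappa,\lambda)=1$, and M\"obius inversion of \eqref{eq:m} gives $m_\lambda$.
Likewise, $L^\kappa(\Pi)$ is the quotient of $\Theta$ by the Stanley--Reisner
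ideal of $\Delta_\kappa$. The expression for $b_q(\kappa)$ is Hochster's formula
for its Betti numbers \cite[Corollary~5.12]{MS05}.
\end{proof}

\subsection{One or two faces}

\begin{example}
Suppose that all maximal members of $J$ have the same face $F$, and take
$\cF=\{F\}$. Then $\Pi$ is an antichain, $m_\kappa=\vol(F)$, and
$L^\kappa(\Pi)=\Theta_F$. Since $\Tor_q^\Theta(\Theta_F,\Q)=\bigwedge^qF^\perp$,
\[
\rank\cH_q(P_J^\beta,\beta)=|\Pi|\binom{\codim F}{q}\vol(F),
\]
as in \cite[Theorem~6.1]{Ber11}.
\end{example}

\begin{example}
Suppose that $\cJ(\beta)$ has exactly two maximal members, with incomparable
faces $F_1$ and $F_2$. Put $G=F_1\cap F_2$ and $\cF=\{F_1,F_2,G\}$. Let $k$ be the
number of members of $\Pi$ that lie in both maximal ones. Each such $\kappa$ has
$m_\kappa=\vol(G)$ and gives an exact sequence
\[
0\to L^\kappa(\Pi)\to\Theta_{F_1}\oplus\Theta_{F_2}\to\Theta_G\to0.
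\]
Let $c_1,c_2,c,e$ be the codimensions of $\Q F_1$, $\Q F_2$, $\Q G$, and
$\Q F_1+\Q F_2$. On $\Tor_q$, the surjection induces a map with kernel
$\bigwedge^q(F_1^\perp\cap F_2^\perp)$, so
\[
b_q(\kappa)=\tbinom eq+\tbinom e{q+1}+\tbinom c{q+1}
-\tbinom{c_1}{q+1}-\tbinom{c_2}{q+1}.
\]
The other members of $\Pi$ contribute $\Theta_{F_i}$ with total multiplicity
$\vol(F_i)-k\vol(G)$. Therefore
\begin{equation}\label{eq:two}
j(\beta)=\sum_{i=1}^2(c_i-1)\vol(F_i)
+k\vol(G)\Bigl[\tbinom c2-c+1-\tbinom{c_1}2-\tbinom{c_2}2+\tbinom e2\Bigr].
\end{equation}
The bracket is the constant $C^\beta$ of \cite[Example~6.21]{Ber11}.
\end{example}

\subsection{The data needed to determine rank}

The first example shows that $\bE^\beta$ must be read together with its poset,
and not merely as a subset of $\Z^d$.

\begin{example}\label{ex:union}
Let $\bM=\N A$ for the following matrix, taken from \cite[Section~4]{BFF20}:
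\[
A=\begin{bmatrix}2&3&1&0&0&0&1\\0&0&0&2&3&1&1\\0&0&1&0&0&1&0\end{bmatrix}.
\]
The forms $p_H$ are $u_1$, $u_2$, $u_3$, and $u_1+u_2-u_3$, and every $\Z F$ is
saturated in $\Z^3$. Let $\beta=(s,-s,-1)$ with $s=0$ or $s\notin\Z$. In both
cases the maximal ranking lattices are $\{u_3=-1\}$ and $\{u_1+u_2-u_3=1\}$, so
the set $\bE^\beta$ is the same. Their faces meet in $G=\varnothing$, and
$\{\beta\}$ belongs to $\Pi$ only when $s=0$. By \eqref{eq:two}, $j(\beta)=1$ for
$s=0$ and $j(\beta)=0$ for $s\notin\Z$.
\end{example}

The second example shows that the subspaces $\Q F_\lambda$ cannot be replaced by
the dimensions of their sums. It uses the link between stresses of complete
bipartite frameworks and quadrics found by Bolker and Roth \cite{BR80}.

\begin{example}\label{ex:spans}
Let $A$ have columns $a_i=(1,i,i^2,i^3,i^4)$ for $1\le i\le10$, or a small generic
rational perturbation of these. In either case, write the columns in a basis of
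the lattice they generate. The cone has the face lattice of a cyclic
$4$-polytope, so any two columns form a face, and any five columns are
independent. Take $\bM=\N A$, $\beta=-\sum_ia_i$, and
\[
J=\{\beta+\Z a_i+\Z a_j\mid i\le5<j\}\subseteq\cJ(\beta).
\]
In both cases $\Pi$ is the face poset of the graph $K_{5,5}$, all its volumes are
$1$, and all sums of the $\Q F_\lambda$ have the same dimensions.

Let $\kappa=\{\beta\}$. As in Corollary~\ref{cor:simplicial},
$L^\kappa_\lambda=\Theta_{F_\lambda}$ for all $\lambda$, so $m_\kappa=1$ and the
other multiplicities vanish. The module $L^\kappa(\Pi)$ is the Stanley--Reisner
ring of $K_{5,5}$ in variables $y_1,\dots,y_{10}$, with $v$ acting as
$\sum_iv(a_i)y_i$. Its quotient by $V$ has dimensions $1$ and $5$ in degrees $0$
and $1$. It vanishes in degree $3$: multiplying $y_iy_j$ by a form $v$ with
$v(a_i)=1$ and $v(a_j)=0$ gives $y_i^2y_j=0$, and then $vy_i^2=0$ gives $y_i^3=0$.

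In degree $2$, the quotient is dual to the space of matrices
$\Omega=\left[\begin{smallmatrix}D_1&W\\W^T&D_2\end{smallmatrix}\right]$ with
$D_1,D_2$ diagonal and $A\Omega=0$. Write $A=[A_1\ A_2]$ with invertible square
blocks. Eliminating $W$ leaves $A_1D_1A_1^T=A_2D_2A_2^T$, so this is the space of
linear relations among the ten matrices $a_ia_i^T$. These span a space of
dimension $9$ on the moment curve and of dimension $10$ generically. Thus
$\rank\cH_0(P_J^\beta,\beta)$ is $7$ in the first case and $6$ in the second.

Since $\wh P_J$ is a torsion $\cO$-module, $\chi_0=0$, and so $7$ and $6$ are also
the values of $\chi_1(P_J^\beta,\beta)$. The recursion of
\cite[Section~6.3]{Ber11} sees the subspaces only through the codimensions of
their sums, so it cannot hold as stated for both matrices. Formula
\eqref{eq:main} takes its place in general.
\end{example}

\end{document}
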